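\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A direct proof of the global Sobolev estimates for first order Mean Field Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the global in time Sobolev estimates of Graber and M\'esz\'aros for weak solutions of first order Mean Field Game systems with local coupling. The estimates in space are obtained by testing the Hamilton--Jacobi inequality against a spatial convolution of the density, with no use of convex duality or minimizing sequences. The estimate in time then follows from a commutator bound. The dependence of the Hamiltonian on the position is handled through semiconcavity of the Lagrangian, which follows from the original hypotheses when the map in their coercivity condition is one-to-one.
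\end{abstract}

\maketitle

\section{Introduction}

Mean Field Games (MFG) were introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC} to describe equilibria among a continuum of small agents. For deterministic agents on the flat torus $\T^d=\R^d/\mathbb Z^d$, whose running cost depends on the local value of their density, the equilibrium conditions are
\begin{equation}\label{eq:mfg}
\left\{
\begin{array}{ll}
-\partial_t\phi+H(x,\nabla\phi)=f(x,m) & \text{in } Q:=(0,T)\times\T^d,\\[3pt]
\partial_t m-\nabla\cdot\big(mD_\xi H(x,\nabla\phi)\big)=0 & \text{in } Q,\\[3pt]
m(0,\cdot)=m_0,\quad \phi(T,\cdot)=\phi_T & \text{in } \T^d.
\end{array}
\right.
\end{equation}
Here $\phi$ is the value function, $m$ the density, $H$ the Hamiltonian and $f$ the coupling. When $H$ is convex in the momentum and $f$ is increasing in $m$, weak solutions were constructed by variational methods in \cite{Car,CG,CGPT}. For a recent construction by monotone operators, see \cite{GU}. By definition such solutions have little regularity: $\phi$ is only in $BV$, and $m$ is only in a Lebesgue space.

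Prosinski and Santambrogio \cite{PS}, building on \cite{Bre,CMS}, used convex duality to prove $H^1$ estimates for a function of $m$ away from the initial time. Graber and M\'esz\'aros \cite{GM} obtained estimates on the whole of $Q$ by translating the data together with the solution. Their proof identifies a weak solution with the optimizers of two dual problems and takes a smooth minimizing sequence $\phi_n$. It shows that $\nabla\phi_n$ converges weakly in a space weighted by $m$, tests the continuity equation against translates of $\phi_n$, and passes to the limit term by term. The later versions of these estimates, for the planning problem \cite{GMST} and for MFG of controls \cite{GMP}, follow the same scheme.

The purpose of this note is to derive the estimates directly from the definition of a weak solution.

\begin{theorem}[Corollary \ref{cor:space}, Proposition \ref{prop:time}]\label{thm:main}
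Let $m_0,\phi_T\in W^{2,\infty}(\T^d)$, and let $H$ and $f$ have growth of order $r>1$ and $q-1>0$, respectively. More precisely, assume {\rm(A1)--(A5)} below. Then every weak solution $(\phi,m)$ of \eqref{eq:mfg} satisfies the following, with $C$ depending only on the data.
\begin{itemize}
\item[(i)] $\|m^{\frac q2-1}\nabla m\|_{L^2(Q)}\le C$.
\item[(ii)] $\|m^{1/2}D(j_1(\nabla\phi))\|_{L^2(Q)}\le C$, if $H$ satisfies the coercivity condition {\rm(A6)} with the map $j_1$.
\item[(iii)] $\|\partial_t(m^{q/2})\|_{L^1(Q)}\le C$, if $r\le2$ and $D_\xi H$ is Lipschitz in $\xi$, uniformly in $x$.
\end{itemize}
\end{theorem}

These are the estimates of \cite[Theorem 1.2]{GM}. The hypotheses of that theorem imply ours (Lemma \ref{lem:compare}), provided that $j_1$ is understood to be one-to-one, like the model $j_1(\xi)=|\xi|^{r/2-1}\xi$ used there. Remark \ref{rem:scope} discusses this reading and the degenerate case it leaves out. Our hypotheses also cover $H=c(x)|\xi|^r$, and in (iii) we need no bound on mixed derivatives of $H$.

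The idea is as follows. For smooth solutions, one proves (i) and (ii) by multiplying the first equation by $\Delta m$. We replace $\Delta m$ by $\rho*m-m$, where $\rho$ is an even kernel in space. The function $\rho*m$ is nonnegative, bounded and absolutely continuous in time, so it is an admissible test function for the Hamilton--Jacobi inequality. The result of testing against $m$ itself is the energy identity, which is part of the definition of a solution. The difference of the two is the desired difference quotient estimate, averaged against $\rho$. Since $\rho$ is arbitrary, the average can be removed.

Several ingredients are borrowed. Testing the equations against each other is the uniqueness argument of \cite{LL}, and the comparison with translates, under the conditions (A4) and (A6), comes from \cite{GM}. Testing a subsolution against a mollified density is the usual way to prove the integration by parts inequality of the weak theory; see \cite[Lemma 2.4]{CG} and \cite[Section 2]{GMST}. There the nonnegative remainder is dropped and the kernel is sent to a Dirac mass at the origin. Our observation is that, for a fixed kernel, this remainder already contains the regularity estimate. Comparison with a smoothed density also underlies the flow interchange method of \cite{LS}. The proof of (iii) is a weighted form of the commutator argument of DiPerna and Lions \cite{DL}, and it justifies the product and chain rules applied formally in \cite[Section 4.2]{GM}.

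Section \ref{sec:prelim} recalls the notion of weak solution and proves the usual energy bounds. Section \ref{sec:sobolev} contains the proof of Theorem \ref{thm:main}. We quote only textbook facts about $BV$ functions, the continuity equation and difference quotients.

\section{Preliminaries on weak solutions}\label{sec:prelim}

Functions on $\T^d$ are regarded as periodic functions on $\R^d$, and $g^z(t,x):=g(t,x+z)$ for $z\in\R^d$. The symbol $\iint$ denotes integration over $Q$. The constants $c,C>0$ depend only on the data and may change from line to line.

\medskip
\noindent{\bf Standing assumptions.}
\begin{enumerate}
\item[(A1)] (Hamiltonian) $H:\T^d\times\R^d\to\R$ is continuous, convex and differentiable in $\xi$, with $D_\xi H$ continuous. For some $r>1$,
\[
C^{-1}|\xi|^r-C\le H(x,\xi)\le C|\xi|^r+C .
\]
\item[(A2)] (Coupling) $f:\T^d\times(0,\infty)\to\R$ is continuous and increasing in $m$. For some $q>1$,
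\[
C^{-1}m^{q-1}-C\le f(x,m)\le Cm^{q-1}+C\qquad\text{for } m\ge1 .
\]
We set $f(x,0):=\lim_{m\downarrow0}f(x,m)$, which may be $-\infty$.
\item[(A3)] (Boundary data) $m_0,\phi_T\in W^{2,\infty}(\T^d)$, and $m_0$ is a strictly positive probability density.
\end{enumerate}

By (A1), the Fenchel conjugate $H^*(x,\cdot)$ is continuous in both variables and satisfies the same bounds as $H$ with exponent $r'=r/(r-1)$. Moreover $|D_\xi H(x,\xi)|\le C(1+|\xi|^{r-1})$. The gap in Young's inequality,
\[
\Gamma(x,\xi,\zeta):=H(x,\xi)+H^*(x,\zeta)-\xi\cdot\zeta ,
\]
is nonnegative and vanishes exactly when $\zeta=D_\xi H(x,\xi)$.

\subsection{The notion of solution}

Given $(\phi,m)$, we write throughout
\[
v:=D_\xi H(x,\nabla\phi),\qquad \alpha:=f(x,m),\qquad u:=m^{q/2}.
\]
The following is \cite[Definition 2.4]{GM}, rewritten using $H^*(x,v)=v\cdot\nabla\phi-H(x,\nabla\phi)$ and the growth of $H^*$.

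\begin{definition}\label{def:weak}
A pair $(\phi,m)\in BV(Q)\times L^q(Q)$ with $m\ge0$ is a \emph{weak solution} of \eqref{eq:mfg} if:
\begin{enumerate}
\item[(a)] $|\nabla\phi|^r$, $m|v|^{r'}$ and $m\alpha$ are integrable on $Q$;
\item[(b)] $-\partial_t\phi+H(x,\nabla\phi)\le\alpha$ in distributions, and $\phi(T)\le\phi_T$ in the sense of traces;
\item[(c)] $\partial_tm=\nabla\cdot(mv)$ in distributions, with $m(0)=m_0$;
\item[(d)] the energy identity holds:
\begin{equation}\label{eq:energy}
\iint m\big(H^*(x,v)+\alpha\big)=\int_{\T^d}\phi(0)m_0\dd x-\int_{\T^d}\phi_T\dd m(T).
\end{equation}
\end{enumerate}
\end{definition}

As usual, (c) allows us to regard $t\mapsto m(t)$ as a weakly continuous curve of probability measures on $[0,T]$. We also have $\alpha\in L^1(Q)$. Indeed, $\alpha_+\le C(1+m^{q-1})$, and by (b) $\alpha$ is bounded below by a finite measure.

From (b) and the Gauss--Green formula in $BV$ we get
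\begin{equation}\label{eq:test}
\iint\Big[\phi\,\partial_t\psi+\big(H(x,\nabla\phi)-\alpha\big)\psi\Big]\le\int_{\T^d}\big[\phi_T\psi(T)-\phi(0)\psi(0)\big]\dd x
\end{equation}
for smooth $\psi\ge0$ on $[0,T]\times\T^d$. Since $BV(Q)\subset L^\infty(0,T;L^1(\T^d))$, every term is continuous in $\psi$ for the norm of $W^{1,1}(0,T;C(\T^d))$. By density, \eqref{eq:test} holds for all nonnegative $\psi$ in that space.

\subsection{Energy bounds}

The following bounds are well known (see \cite{CG,CGPT}). They serve only to express our constants in terms of the data.

\begin{lemma}\label{lem:energy}
Every weak solution satisfies
\[
\iint\big(m^q+m|v|^{r'}+|\nabla\phi|^r\big)+\int_{\T^d}|\phi(0)|\dd x\le C .
\]
\end{lemma}

\begin{proof}
Take $\psi=m_0$ in \eqref{eq:test} and add \eqref{eq:energy}:
\[
\iint\Big[m_0H(x,\nabla\phi)+mH^*(x,v)+\alpha(m-m_0)\Big]\le2\|\phi_T\|_\infty .
\]
We have $\alpha(m-m_0)\ge c(1+m)|\alpha|-C$. Indeed, for large $m$, both $\alpha>0$ and $m-m_0\ge(1+m)/2$. For $m\le\frac12\min m_0$, we have $\alpha\le C$ and $m-m_0\le-\frac12\min m_0$. In between, everything is bounded. Hence $|\nabla\phi|^r$, $m|v|^{r'}$ and $(1+m)|\alpha|$ are bounded in $L^1(Q)$, and so is $m^q$ by (A2).

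Next, \eqref{eq:test} with an arbitrary continuous $\psi=\psi(x)\in[0,1]$ gives $\int\phi(0)_+\le C$, while \eqref{eq:energy} gives $\int\phi(0)m_0\ge-C$. Since $\min m_0>0$, these bound $\int|\phi(0)|$.
\end{proof}

\section{The global Sobolev estimates}\label{sec:sobolev}

\noindent{\bf Further assumptions.} The first two are in force throughout this section. The third is used only for Theorem \ref{thm:main}(ii).
\begin{enumerate}
\item[(A4)] (Strong monotonicity) There is $c_0>0$ such that, for all $x,y$ and all $a,b>0$,
\begin{gather*}
|f(x,a)-f(y,a)|\le Ca^{q-1}|x-y|,\\
\big(f(x,b)-f(x,a)\big)(b-a)\ge c_0\min\{a^{q-2},b^{q-2}\}\,|b-a|^2 .
\end{gather*}
\item[(A5)] (Semiconcavity of the Lagrangian) For all $x,z,\zeta$,
\[
H^*(x+z,\zeta)+H^*(x-z,\zeta)-2H^*(x,\zeta)\le C(1+|\zeta|^{r'})|z|^2 .
\]
\item[(A6)] (Coercivity) There are $j_1:\R^d\to\R^d$ and $j_2:\T^d\times\R^d\to\R^d$ such that
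\[
\Gamma(x,\xi,\zeta)\ge c_0|j_1(\xi)-j_2(x,\zeta)|^2,\qquad
|j_2(x,\zeta)-j_2(y,\zeta)|^2\le C(1+|\zeta|^{r'})|x-y|^2 .
\]
\end{enumerate}
Condition (A6) forces
\begin{equation}\label{eq:j}
j_1(\xi)=j_2\big(x,D_\xi H(x,\xi)\big)\qquad\text{for all } x,\xi .
\end{equation}
In particular $c_0|j_1(\xi)-j_1(\eta)|^2\le\Gamma(x,\xi,D_\xi H(x,\eta))$, so $j_1$ is continuous.

Conditions (A1)--(A4) are assumed in \cite{GM}, and (A5) is a classical condition in optimal control (see \cite{CS}). In place of (A5) and (A6), \cite{GM} assumes
\begin{equation}\label{eq:GM}
\Gamma(x,\xi,\zeta)\ge c_0|j_1(\xi)-j_2(\zeta)|^2,\qquad |D^2_xH(x,\xi)|\le C(1+|\xi|^r),
\end{equation}
with $H$ of class $C^2$ in $x$ and with $j_1,j_2$ independent of $x$. These are (H8) and (H9) there.

\begin{lemma}\label{lem:compare}
If {\rm(A1)} and \eqref{eq:GM} hold, and $j_1$ or $j_2$ is one-to-one, then {\rm(A5)} and {\rm(A6)} hold.
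\end{lemma}

\begin{proof}
Condition (A6) is immediate. We claim that $D_\xi H$ does not depend on $x$. If $j_2$ is one-to-one, this follows from \eqref{eq:j}. Suppose that $j_1$ is one-to-one. Given $x,y,\xi$, superlinearity provides $\eta$ with $D_\xi H(y,\eta)=D_\xi H(x,\xi)$. Then $j_1(\eta)=j_1(\xi)$ by \eqref{eq:j}, so $\eta=\xi$, which proves the claim.

It follows that $H(x,\xi)=H_0(\xi)+H(x,0)$ and $H^*(x,\zeta)=H_0^*(\zeta)-H(x,0)$. Now (A5) follows from the bound on $D^2_xH(x,0)$.
\end{proof}

\begin{remark}\label{rem:example}
Let $H(x,\xi)=\kappa(x)|\xi|^r/r$ with $0<\kappa\in W^{2,\infty}(\T^d)$. Then $H^*(x,\zeta)=\kappa(x)^{1-r'}|\zeta|^{r'}/r'$ satisfies (A5). By scaling from the case $\kappa=1$ recorded in \cite[(H8)]{GM}, condition (A6) holds with
\[
j_1(\xi)=|\xi|^{r/2-1}\xi,\qquad j_2(x,\zeta)=\kappa(x)^{-r'/2}|\zeta|^{r'/2-1}\zeta .
\]
This is the model Hamiltonian of \cite{GM}. For nonconstant $\kappa$, the proof of Lemma \ref{lem:compare} shows that $j_2$ has to depend on $x$, which is why (A6) allows it.
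\end{remark}

\begin{remark}\label{rem:scope}
In \cite{GM}, $j_1$ is $|\xi|^{r/2-1}\xi$ wherever it is specified, and in the proof of (iii) it is the identity. The same form is indicated in \cite[(H6)]{GMST}. Read literally, however, \eqref{eq:GM} also allows degenerate choices such as $j_1=j_2=0$. If neither map is one-to-one and (A5) fails, we prove nothing.

The argument in the arXiv version of \cite{GM} does not settle that case either. In Step 2 of the proof of Proposition 4.3 there, the terms containing $D_xH(x\pm s\delta,\nabla\phi_n^{\pm\delta})$ are integrated without the weight $m$ that should multiply them. Once the weight is restored, the change of variables that makes them cancel to second order no longer applies. The omission is harmless in the setting of Lemma \ref{lem:compare}, where $D_xH$ does not depend on $\xi$.
\end{remark}

\subsection{Estimates in space}

We first put (A4) in a convenient form.

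\begin{lemma}\label{lem:f}
For all $x,y$ and all $a,b\ge0$ such that $f(y,a)$ and $f(x,b)$ are finite,
\[
\big(f(x,b)-f(y,a)\big)(b-a)\ge c\,|b^{q/2}-a^{q/2}|^2-C|x-y|^2(a^q+b^q).
\]
\end{lemma}

\begin{proof}
By symmetry and continuity we may assume $0<a<b$. Summing (A4) over fine partitions of $[a,b]$ gives $f(x,b)-f(x,a)\ge c_0\int_a^bs^{q-2}\dd s$. By the Cauchy--Schwarz inequality,
\[
\big(f(x,b)-f(x,a)\big)(b-a)\ge c_0\Big(\int_a^bs^{q/2-1}\dd s\Big)^2=\frac{4c_0}{q^2}\,|b^{q/2}-a^{q/2}|^2 .
\]
Since $a^{q-1}(b-a)\le b^q-a^q$, we also have
\[
|f(x,a)-f(y,a)|(b-a)\le C|x-y|\,(b^{q/2}+a^{q/2})(b^{q/2}-a^{q/2}).
\]
Young's inequality concludes the proof.
\end{proof}

All three parts of Theorem \ref{thm:main} come from the next estimate.

\begin{proposition}\label{prop:key}
Every weak solution satisfies, for all $z\in\R^d$,
\[
E(z):=\iint\Big[m\,\Gamma(x+z,\nabla\phi^z,v)+|u^z-u|^2\Big]\le C|z|^2 .
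\]
\end{proposition}

\begin{proof}
Let $\rho$ be an even, nonnegative Schwartz function on $\R^d$ with integral one. We write $\rho*g=\int\rho(z)g^z\dd z$ and $\sigma^2=\int\rho(z)|z|^2\dd z$. The constants below do not depend on $\rho$.

\emph{Step 1: the test function.} Let $\psi:=\rho*m\ge0$. By the continuity equation, $\partial_t\psi=\nabla\cdot(\rho*(mv))$. Since $mv\in L^1(Q)$, it follows that $\psi\in W^{1,1}(0,T;C(\T^d))$, so $\psi$ is admissible in \eqref{eq:test}. We integrate by parts in $x$, and then substitute $x\mapsto x-z$ and $z\mapsto-z$:
\begin{align*}
\iint\big[\phi\,\partial_t\psi+H(x,\nabla\phi)\psi\big]
&=\int\rho(z)\iint m^z\big[H(x,\nabla\phi)-v^z\cdot\nabla\phi\big]\dd z\\
&=\int\rho(z)\iint m\big[H(x+z,\nabla\phi^z)-v\cdot\nabla\phi^z\big]\dd z .
\end{align*}
These integrals converge absolutely, because $\rho*m$ is bounded and $|v^z||\nabla\phi|\le|v^z|^{r'}+|\nabla\phi|^r$. Adding \eqref{eq:energy} to \eqref{eq:test} now gives
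\begin{multline}\label{eq:main}
\int\rho(z)\iint m\big[H(x+z,\nabla\phi^z)+H^*(x,v)-v\cdot\nabla\phi^z\big]\dd z+\iint\alpha\,(m-\rho*m)\\
\le\int_{\T^d}(\rho*\phi_T-\phi_T)\dd m(T)+\int_{\T^d}\phi(0)\,(m_0-\rho*m_0)\dd x .
\end{multline}

\emph{Step 2: the terms of \eqref{eq:main}.} We use Lemma \ref{lem:energy} and the evenness of $\rho$ three times. First, $\|\rho*g-g\|_\infty\le C\sigma^2\|D^2g\|_\infty$, so the right-hand side is at most $C\sigma^2$.

Second, the bracket on the left equals $\Gamma(x+z,\nabla\phi^z,v)-[H^*(x+z,v)-H^*(x,v)]$, and by (A5)
\[
\int\rho(z)\iint m\big[H^*(x+z,v)-H^*(x,v)\big]\dd z\le C\sigma^2\iint m(1+|v|^{r'})\le C\sigma^2 .
\]

Third, $\alpha$ and $\alpha m$ are integrable and $\rho*m$ is bounded. We may therefore symmetrize and apply Lemma \ref{lem:f}:
\[
\iint\alpha\,(m-\rho*m)=\frac12\int\rho(z)\iint(\alpha^z-\alpha)(m^z-m)\dd z\ge c\int\rho(z)\iint|u^z-u|^2\dd z-C\sigma^2 .
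\]
Altogether,
\begin{equation}\label{eq:avg}
\int\rho(z)E(z)\dd z\le C\int\rho(z)|z|^2\dd z .
\end{equation}

\emph{Step 3: removing the average.} The function $E$ is nonnegative. It is lower semicontinuous by Fatou's lemma, since translations are continuous in $L^1(Q)$ and $\Gamma$ is continuous and nonnegative. Fix $z_0$ and let $\eta_k$ be a smooth probability density supported in the ball $B(z_0,1/k)$. Taking $\rho(z)=\frac12(\eta_k(z)+\eta_k(-z))$ in \eqref{eq:avg}, we obtain
\[
E(z_0)\le\liminf_{k\to\infty}\int\eta_kE\dd z\le2C|z_0|^2 .\qedhere
\]
\end{proof}

The weights in (i) and (ii) degenerate on $\{m=0\}$, so the derivatives there need an interpretation. As in \cite{GM}, they are limits of difference quotients. Precisely, $\partial_ig$ denotes the limit in measure on $\{m>0\}$ of $(g^{he_i}-g)/h$ as $h\to0$, and the weighted expressions are zero on $\{m=0\}$. This agrees with the weak derivative whenever $g$ and its weak derivative are in $L^1(Q)$. The existence of the limits is part of the next statement.

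\begin{corollary}\label{cor:space}
We have $m^{q/2}\in L^2(0,T;H^1(\T^d))$ and
\[
\tfrac q2\|m^{\frac q2-1}\nabla m\|_{L^2(Q)}=\|\nabla(m^{q/2})\|_{L^2(Q)}\le C .
\]
If {\rm(A6)} holds, then $G:=j_1(\nabla\phi)$ satisfies
\begin{equation}\label{eq:G}
\iint m|G^z-G|^2\le C|z|^2\quad\text{for all } z\in\R^d,
\end{equation}
and $\|m^{1/2}DG\|_{L^2(Q)}\le C$.
\end{corollary}

\begin{proof}
Proposition \ref{prop:key} gives $\|u^z-u\|_{L^2(Q)}\le C|z|$, hence $\|\nabla u\|_{L^2(Q)}\le C$. On $\{m>0\}$, the chain rule for $m=u^{2/q}$ gives $\frac q2m^{q/2-1}\nabla m=\nabla u$. On $\{m=0\}$, we have $\nabla u=0$ a.e.

By \eqref{eq:j}, $G=j_2(x,v)$. Inserting $j_2(x+z,v)$ between $G^z$ and $G$ and using (A6), we find
\[
|G^z-G|^2\le C\,\Gamma(x+z,\nabla\phi^z,v)+C(1+|v|^{r'})|z|^2 .
\]
So \eqref{eq:G} follows from Proposition \ref{prop:key} and Lemma \ref{lem:energy}. By Fatou's lemma, it remains only to check that $DG$ exists.

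For $k\ge1$, let $P_k$ be the projection onto the closed ball of radius $k$, and set $g_k:=\min\{ku,1\}P_k(G)$. Since $\min\{ku,1\}\le km^{1/2}$,
\[
|g_k^z-g_k|\le km^{1/2}|G^z-G|+k^2|u^z-u| .
\]
Thus $g_k\in L^2(0,T;H^1(\T^d))$, and its difference quotients converge in $L^2(Q)$. On $A_k:=\{u>1/k,\ |G|<k\}$ we have $g_k=G$. So the difference quotients of $G$ and $g_k$ agree on $A_k$, outside a set whose measure tends to zero with $h$. The sets $A_k$ exhaust $\{m>0\}$, and the proof is complete.
\end{proof}

\subsection{The estimate in time}

The next result applies in particular when $r=2$ and $D^2_{\xi\xi}H$ is bounded, as is assumed in \cite[Corollary 4.5]{GM}.

\begin{proposition}\label{prop:time}
Suppose that $r\le2$ and that $D_\xi H(x,\cdot)$ is $\Lambda$-Lipschitz for every $x$. Then $\partial_t(m^{q/2})\in L^1(Q)$ and $\|\partial_t(m^{q/2})\|_{L^1(Q)}\le C$.
\end{proposition}

\begin{proof}
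\emph{Step 1: bounds on the velocity.} Since $r'\ge2$ and $|v|^{r'}\le C(1+|\nabla\phi|^r)$, we have $\|v\|_{L^2(Q)}\le C$. Taking conjugates in $H(x,\xi+\eta)\le H(x,\xi)+D_\xi H(x,\xi)\cdot\eta+\frac\Lambda2|\eta|^2$ gives
\[
\Gamma(x,\xi,\zeta)\ge\frac1{2\Lambda}|\zeta-D_\xi H(x,\xi)|^2 .
\]
Proposition \ref{prop:key}, applied to $-z$ and followed by a translation, then yields $\iint m^z|v^z-v|^2\le C|z|^2$.

Let $\rho_\e$ be the probability density on $\R^d$ proportional to $\exp(-\sqrt{1+|z|^2/\e^2})$, so that $|\nabla\rho_\e|\le\rho_\e/\e$. Write $\langle\,\cdot\,\rangle$ for the average in $z$ against $\rho_\e$, and set
\[
m_\e:=\langle m^z\rangle,\qquad
a_\e:=\frac1\e\big\langle m^z|v^z-v|^2\big\rangle^{1/2},\qquad
b_\e:=\frac1\e\big\langle|u^z-u|^2\big\rangle^{1/2}.
\]
As $\langle|z|^2\rangle=C\e^2$, the $L^2(Q)$ norms of $a_\e$ and $b_\e$ are at most $C$.

\emph{Step 2: a pointwise bound.} The continuity equation and $\int\nabla\rho_\e=0$ give
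\[
\partial_tm_\e=-\int\nabla\rho_\e(z)\cdot\big[m^z(v^z-v)+(m^z-m_\e)v\big]\dd z .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:dt}
|\partial_tm_\e|\le m_\e^{1/2}a_\e+\frac{|v|}{\e}\big\langle|m^z-m_\e|\big\rangle .
\end{equation}
To estimate the last average we use three facts:
\begin{itemize}
\item $\langle|m^z-m_\e|\rangle=2\langle(m_\e-m^z)_+\rangle$, since $m_\e$ is the mean of $m^z$;
\item $1-\theta\le2(1-\theta^{1/2})\le2(1-\theta^{q/2})$ for $\theta\in[0,1]$, which we apply to $\theta=m^z/m_\e$;
\item $m_\e^{q/2}\le\langle(u^z)^2\rangle^{1/2}\le u+\e b_\e$, by the inequalities of Jensen and Minkowski.
\end{itemize}
Together they give
\[
m_\e^{q/2-1}\big\langle|m^z-m_\e|\big\rangle\le4\big\langle(m_\e^{q/2}-u^z)_+\big\rangle\le4\big\langle\e b_\e+|u-u^z|\big\rangle\le8\e b_\e .
\]
For fixed $\e$, the function $m_\e$ is absolutely continuous in time. It is bounded below by a positive constant, because $\rho_\e>0$ and $m(t)$ has mass one. The chain rule therefore applies, and \eqref{eq:dt} becomes
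\begin{equation}\label{eq:dtu}
|\partial_t(m_\e^{q/2})|\le\frac q2\Big(m_\e^{(q-1)/2}a_\e+8|v|\,b_\e\Big).
\end{equation}

\emph{Step 3: the limit.} As $\e\to0$, $m_\e\to m$ in $L^q(Q)$. Hence $m_\e^{q/2}\to u$ and $m_\e^{(q-1)/2}\to m^{(q-1)/2}$ in $L^2(Q)$. Along a subsequence, $a_\e\rightharpoonup a$ and $b_\e\rightharpoonup b$ weakly in $L^2(Q)$. For $\eta\in C_c^\infty(Q)$, \eqref{eq:dtu} gives
\[
\Big|\iint u\,\partial_t\eta\Big|\le\iint g\,|\eta|,\qquad g:=\frac q2\Big(m^{(q-1)/2}a+8|v|\,b\Big).
\]
Thus $\partial_tu$ is a function with $|\partial_tu|\le g$. Finally, $\|g\|_{L^1(Q)}\le C$ by the Cauchy--Schwarz inequality, Step 1 and Lemma \ref{lem:energy}.
\end{proof}

\begin{thebibliography}{CGPT15}

\bibitem[Bre99]{Bre} Y. Brenier, \emph{Minimal geodesics on groups of volume-preserving maps and generalized solutions of the Euler equations}, Comm. Pure Appl. Math. 52 (1999), 411--452.

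\bibitem[CS04]{CS} P. Cannarsa and C. Sinestrari, \emph{Semiconcave Functions, Hamilton--Jacobi Equations, and Optimal Control}, Birkh\"auser, 2004.

\bibitem[Car15]{Car} P. Cardaliaguet, \emph{Weak solutions for first order mean field games with local coupling}, in Analysis and Geometry in Control Theory and its Applications, Springer, 2015; arXiv:1305.7015.

\bibitem[CG15]{CG} P. Cardaliaguet and P. J. Graber, \emph{Mean field games systems of first order}, ESAIM Control Optim. Calc. Var. 21 (2015), 690--722.

\bibitem[CGPT15]{CGPT} P. Cardaliaguet, P. J. Graber, A. Porretta and D. Tonon, \emph{Second order mean field games with degenerate diffusion and local coupling}, NoDEA Nonlinear Differential Equations Appl. 22 (2015), 1287--1317.

\bibitem[CMS16]{CMS} P. Cardaliaguet, A. R. M\'esz\'aros and F. Santambrogio, \emph{First order mean field games with density constraints: pressure equals price}, SIAM J. Control Optim. 54 (2016), 2672--2709.

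\bibitem[DL89]{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem[GU26]{GU} D. Gomes and M. \"U\c{c}er, \emph{Existence and structure for first-order time-dependent mean-field games with local couplings}, arXiv:2606.28378.

\bibitem[GM18]{GM} P. J. Graber and A. R. M\'esz\'aros, \emph{Sobolev regularity for first order mean field games}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1557--1576; arXiv:1708.06190. Our references are to the arXiv version.

\bibitem[GMST19]{GMST} P. J. Graber, A. R. M\'esz\'aros, F. J. Silva and D. Tonon, \emph{The planning problem in mean field games as regularized mass transport}, Calc. Var. Partial Differential Equations 58 (2019); arXiv:1811.02706.

\bibitem[GMP21]{GMP} P. J. Graber, A. Mullenix and L. Pfeiffer, \emph{Weak solutions for potential mean field games of controls}, arXiv:2010.09912.

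\bibitem[HMC06]{HMC} M. Huang, R. P. Malham\'e and P. E. Caines, \emph{Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle}, Commun. Inf. Syst. 6 (2006), 221--251.

\bibitem[LL07]{LL} J.-M. Lasry and P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. 2 (2007), 229--260.

\bibitem[LS18]{LS} H. Lavenant and F. Santambrogio, \emph{Optimal density evolution with congestion: $L^\infty$ bounds via flow interchange techniques and applications to variational mean field games}, Comm. Partial Differential Equations 43 (2018), 1761--1802.

\bibitem[PS17]{PS} A. Prosinski and F. Santambrogio, \emph{Global-in-time regularity via duality for congestion-penalized mean field games}, Stochastics 89 (2017), 923--942.

\end{thebibliography}

\end{document}
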